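# Broadband parametric amplification without compression up to the Manley–Rowe limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic Inductance Traveling-Wave Parametric Amplifiers (KITWPAs) combine low noise with gigahertz bandwidth, but their gain drops well before the pump is exhausted. This paper shows, within the three-wave coupled-mode equations, that the drop can be removed by shaping only the pump phase along the line. For any gain and tolerance $\varepsilon$, a single phase pattern holds the complex gain constant to within $\varepsilon$ over a prescribed band and range of pump powers, until any prescribed fraction $\eta<1$ of the pump photons is converted. Its length grows more slowly than any power of $1/\varepsilon$. This result requires sufficiently weak Kerr effect, dispersion and loss. An exact formula for the first-order compression of an arbitrary line is also derived. It yields a closed-form three-section design that cancels this compression at a chosen frequency for any Kerr strength. At 20 dB, the design is 1.6 times as long as a uniform line.

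## 1 Introduction

The multiplexed readout of qubits and low-temperature detectors needs amplifiers whose gain does not depend on the signal level. In a parametric amplifier each added signal photon costs one pump photon. This Manley–Rowe relation sets the ultimate limit on power handling.

The DARTWARS prototype of Faverzani et al. [1] reached a mean gain of 9.11 dB over 3–5 GHz, as a step towards 20 dB, with a 1 dB compression point of −47.4 dBm. Other three-wave KITWPAs have reached 16.5 dB with compression at −63 dBm [2], and 13.4 dB with integrated bias circuits [3]. For a lossless phase-matched line of gain $G$ and pump power $P_p$, the theoretical benchmark is $P_{-1\rm dB}\approx P_p/4G$ (see [3], and [4] for Josephson lines).

Several approaches go beyond this benchmark. Uniform lines are exactly solvable [5], and their Kerr shift can be used to deepen the pump depletion [6]. Hougland et al. [7] numerically optimized resonant 20 dB amplifiers within a ±1 dB window. They obtained power-added efficiencies of about 15% for a nondegenerate stage and above 98% for chains of degenerate stages. In optics, segmented crystals have been optimized for bandwidth with a depleted pump [8] and for robustness with an undepleted one [9]. To my knowledge, no earlier scheme gives arbitrarily accurate linearity arbitrarily close to the Manley–Rowe limit across a band.

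This paper proves that such an amplifier exists. It builds on the geometric description of three-wave control [10], on cascaded nonlinear phase shifts [11], on Lie-algebraic ensemble control [12, 13] and on high-order product formulas [14, 15]. The work is entirely analytical.

The line is described by the coupled-mode equations of [2, App. A], with $k_j\propto\omega_j$ in the nonlinear coefficients. For $j=s,i,p$, let $\sigma_j=\omega_j/\omega_p$, $a_j=I_j/(\sqrt{\sigma_j}\,I_{p0})$ and $N_j=|a_j|^2$. The position $z\in[0,L]$ is measured in units of the gain length $4(I_*^2+I_d^2)/(k_pI_dI_{p0})$. Here $I_d$ is the dc bias, $I_*$ the scaling current and $I_{p0}$ the nominal pump amplitude. Then

$$
\begin{aligned}
a_s'&=\gamma w\,a_pa_i^*+i\chi_sa_s,\\
a_i'&=\gamma w\,a_pa_s^*+i\chi_ia_i,\\
a_p'&=-\gamma w^*a_sa_i+i\chi_pa_p,
\end{aligned}
\qquad
\chi_j=\delta_j+\kappa\sigma_j\Big(2\sum_l\sigma_lN_l-\sigma_jN_j\Big),
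\tag{1}
$$

where $\gamma=2\sqrt{\sigma_s\sigma_i}$, and $\kappa=I_{p0}/2I_d$ is the Kerr strength. The phase of $w(z)$ is the mismatch accumulated by the pump, which can be set by the local loading or by resonant phase shifters [16]. The function $w$ is the same for all signal frequencies and is called the *code*. The $\delta_j$ describe the remaining dispersion.

The idler enters empty. Write $x=N_s(0)/N_p(0)$ and $G(x)=N_s(L)/N_s(0)$. Since $N_s-N_i$ and $N_i+N_p$ are conserved, a gain $G$ can be maintained only while the load

$$u=(G-1)x$$

is at most 1. The powers quoted in [1] are not used here as an efficiency benchmark. With the stated pump of −39.4 dBm, they would correspond to an added signal power of $0.87P_p$, above the limit $\sigma_sP_p\le0.63P_p$. They therefore cannot all refer to the ports of a lossless line.

## 2 Characterization of the phase-coded KITWPA

The reference device is a uniform line. For $\gamma=N_p(0)=1$ and mismatch $\Delta$, the flux $n=N_i$ obeys the classical first integral [5]

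$$n'^2=4n(n+x)(1-n)-n^2(\Delta+\kappa_1x+\kappa_2n)^2,\qquad \kappa_{1},\kappa_2\propto\kappa .$$

In the limit $G\to\infty$ at fixed $u$, this becomes $n'^2=\lambda^2n^2(1+b_1n-b_2n^2)$. The right side is non-positive at $n=1$, so $b_2\ge1+b_1$. The solution gives

$$\frac{G}{G(x)}=D(u)=1-\frac{b_1}{2}u+\frac{b_1^2+4b_2}{16}u^2. \tag{2}$$

A phase-matched line without Kerr effect has $D=(1+u/4)^2$. It compresses by 1 dB at $u=0.49$ and by 0.1 dB at $u=0.046$.

A strong Kerr effect can raise these values, but only to a limited extent at tight tolerance. Suppose that $|D-1|\le\varepsilon$ on $[0,u_0]$. Evaluating $D$ at $u_0/2$ and $u_0$ gives $|b_1|u_0\le10\varepsilon$ and $(b_1+2)^2u_0^2\le96\varepsilon$. Hence

$$u_0\le2\sqrt{6\varepsilon}+5\varepsilon .\tag{3}$$

The linear range of every uniform high-gain line thus vanishes with the tolerance.

### 2.1 First-order compression and its cancellation

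Fix the frequency and the pump power. Rescale $z$ and $\kappa$ so that $\gamma=N_p(0)=1$, and write

$$G(x)=G+G_1x+O(x^2),\qquad G=\cosh^2r,\qquad S=\sinh2r.$$

Removing the phases $\int\chi_j\,dz$ from the amplitudes multiplies $w$ by $\exp[i\int(\chi_p-\chi_s-\chi_i)dz]$. The small-signal part of this factor is absorbed in $w$. The remainder has phase derivative

$$\kappa\,[\sigma_s^2x+(1+\sigma_s^2+\sigma_i^2)N_i]=\kappa x\,K(z)+O(x^2).$$

In the small-signal limit, $A=(N_s+N_i)/x$ and $V=2a_sa_i/x$ satisfy

$$A'=2\,\mathrm{Re}(w^*V),\qquad V'=2wA,\qquad (A,V)(0)=(1,0).\tag{4}$$

Let $(B,U)$ solve the same equations with $(B,U)(L)=(1,0)$, and put $M=\mathrm{Im}(U^*V)$. The flow preserves the Lorentz product, so

$$A^2-|V|^2=B^2-|U|^2=1,\qquad AB-\mathrm{Re}(U^*V)=A_L=2G-1.\tag{5}$$

The gains of the portions of line before and after $z$ are $(A+1)/2$ and $(B+1)/2$. For any code, including one of variable modulus,

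$$G_1=-\frac14\int_0^L(3A-1)(B-1)A'\,dz-\frac\kappa2\int_0^LKM\,dz.\tag{6}$$

*Derivation.* To first order in $x$, depletion and Kerr effect replace $w$ in (4) by $w+\delta w$, where $\delta w=w(\mu+i\psi)$. The pump equation gives

$$\mu=-\frac x4(A-1),\qquad\psi'=-\frac x2\,\mathrm{Im}(w^*V)+\kappa xK .$$

With $Z=BV-AU$, equation (4) gives

$$[B\,\delta A-\mathrm{Re}(U^*\delta V)]'=2\,\mathrm{Re}(\delta w^*Z),\quad 2\,\mathrm{Re}(w^*Z)=BA'-AB',\quad 2\,\mathrm{Im}(w^*Z)=M'.$$

Since $M$ vanishes at both ends,

$$2xG_1=\delta A(L)=\int_0^L\big[\mu(BA'-AB')-\psi'M\big]dz.$$

The Kerr part of $\psi'$ gives the last term of (6). For the other part, the identity $\mathrm{Im}(U^*V)\,\mathrm{Im}(w^*V)=|V|^2\,\mathrm{Re}(w^*U)-\mathrm{Re}(U^*V)\,\mathrm{Re}(w^*V)$ and (5) give

$$2M\,\mathrm{Im}(w^*V)=(A^2-1)B'-(AB-A_L)A'.$$

The remaining contribution to $8G_1$ is therefore

$$\int_0^L\big[(2A^2-A-1)(B-1)'-(2A-1)(B-1)A'+(A_L+1-2A)A'\big]dz .$$

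The last term integrates to zero. Integrating the first by parts produces no boundary term and yields (6). ∎

For a uniform phase-matched line, $w=1$, $M=0$, $A=\cosh2z$ and $B=\cosh2(r-z)$. Equation (6) then gives

$$G_1^{\rm unif}=-S(S-2r)/8.\tag{7}$$

For $\kappa=0$, **no line along which the gain grows monotonically improves on (7)**. Indeed, (5) implies $\operatorname{arccosh}B\ge2r-\operatorname{arccosh}A$. If $A'\ge0$, inserting this bound in (6) gives $G_1\le G_1^{\rm unif}$. Any improvement requires a stretch in which the signal returns photons to the pump.

Two such stretches suffice. After a phase-matched section of length $r$, append two tails of length $\ell$. In their local coordinate $t$, set $w=e^{i\Delta t}$ on the first and $w=e^{i\Delta(\ell-t)}$ on the second, with

$$\ell=\pi\rho,\qquad\Delta=\frac{2\sqrt{1+\rho^2}}{\rho},\qquad4\pi\rho^3\big[3(2G-1)(1+\rho^2)-1\big]=S-2r.\tag{8}$$

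The last equation has exactly one positive root $\rho$, since its left side increases from zero. **This line has $G(x)=G+O(x^2)$ for every $\kappa$. For $\kappa=0$ its output phase is also constant up to $O(x^2)$.**

*Derivation.* On the tails, $v=V/w$ obeys $v'=2A\mp i\Delta v$ and $A'=2\,\mathrm{Re}\,v$. The motion has angular frequency $\sqrt{\Delta^2-4}=2/\rho$, so each tail lasts one period and leaves the small-signal gain unchanged. With $\vartheta=2t/\rho$, both tails have

$$A=A_L[1+\rho^2(1-\cos\vartheta)]+S\rho\sin\vartheta,\qquad B=1+\rho^2(1-\cos\vartheta).$$

Each contributes to the first term of (6) the amount

$$\frac14\oint\Big(\frac32A^2-A\Big)dB=\frac\pi4S\rho^3\big[3A_L(1+\rho^2)-1\big].$$

By (8), the two contributions cancel (7). On the first section $M=0$. The values of $V/w$ and $U/w$ on one tail are the complex conjugates of those on the other. Thus $M$ changes sign while $K$ does not, and the Kerr term also vanishes.

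For the phase, take $\kappa=0$ and a real input. Write $w=e^{i\Phi}$ and use the amplitudes $a_{s,i}e^{-i\Phi/2}$, which are real after the first section. At leading order, each tail multiplies them by $-1$. This map is unaffected by a constant pump phase, so the $O(x)$ phase that the first tail gives to the pump matters only at higher order. The third-order corrections of the two tails are therefore complex conjugates, and their sum is real. The output phase has no term of order $x$. ∎

For $G=100$, equation (8) gives $r\approx2.99$, $\rho\approx0.288$, $\ell\approx0.90$ and $\Delta\approx7.2$, so $L\approx4.8$. As a rough scale, reading the 9.11 dB over 17 mm of [1] as a phase-matched gain gives a gain length of 9.9 mm. The three sections would then measure about 30, 9 and 9 mm, with mismatches of 0 and ±0.73 rad/mm.

### 2.2 Gain up to the Manley–Rowe limit

Longer codes remove the compression over the whole range allowed by photon counting. The target is an amplifier $\Lambda$ that responds to the pump phase $\varphi$ but not to its amplitude:

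$$a_s\mapsto a_s\cosh r+e^{i\varphi}a_i^*\sinh r,\qquad a_i\mapsto a_i\cosh r+e^{i\varphi}a_s^*\sinh r,\tag{9}$$

with $\varphi$ and $N_i+N_p$ unchanged.

**Theorem.** *Fix $G=\cosh^2r>1$, $0<\eta<1$, $\theta>0$, a closed band inside $(0,\omega_p)$, and a compact range of nonzero pump amplitudes. There is a constant $C$ such that, for every $\varepsilon\in(0,1)$, some piecewise constant code with values in $\{\pm1,\pm i\}$ and length $L\le C\varepsilon^{-\theta}$ has the following property. Suppose that $\kappa$, the $|\delta_j|$ and any linear loss rates added to (1) are at most $\varepsilon^{1+\theta}/C$. Then*

$$\big|a_s(L)-\sqrt G\,a_s(0)\big|\le\varepsilon\,|a_s(0)|\tag{10}$$

*for every frequency in the band, every pump amplitude in the range and every signal with $u\le\eta$. At these inputs, the Jacobian of the input–output map is within $\varepsilon$ of that of $\Lambda$.*

*Proof.* Kerr effect, dispersion and loss are set to zero until the last step. The amplitudes $\gamma a_j$ then obey (1) with $\gamma=1$, and $\Lambda$ commutes with this scaling. A change of frequency is thus a change of pump amplitude. It suffices to treat $\gamma=1$, with $N_p(0)$ in a compact subset of $(0,\infty)$.

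**Step 1: available Hamiltonians.** Use the Poisson bracket for which $a_j'=-i\,\partial H/\partial a_j^*$, and denote the flow of $H$ by $\Phi_H^t$. Define

$$W=a_sa_ia_p^*,\qquad \Pi=N_sN_iN_p,\qquad\partial=\partial_{N_s}+\partial_{N_i}-\partial_{N_p},\qquad X[f]=i(fW^*-f^*W),$$

where $f$ is a function of the fluxes $N_j$. A section with code value $w$ is a flow of $X[w]$. A finite product of sections with $w\in\{\pm1,\pm i\}$ will be called a *word*.

For a real function $F$ of the fluxes, $\{W,F\}=-iW\partial F$. Also $\{W,W^*\}=-i\partial\Pi$. It follows that

$$\{X[f],F\}=X[if\,\partial F],\qquad X[f]\circ\Phi_F^t=X[fe^{it\,\partial F}],\tag{11}$$

and, for real $f$ and $h$,

$$\{X[f],X[ih]\}+\{X[h],X[if]\}=4\,\partial(fh\Pi).\tag{12}$$

In (12), the terms in $W^2$ and $W^{*2}$ are antisymmetric in $f,h$ and cancel.

Let $\xi=(N_s+N_i-N_p)/3$, so that $\partial\xi=1$. The numbers $N_s$, $N_i$ and $-N_p$ are the roots in $y$ of

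$$(y-\xi)^3+\alpha(y-\xi)-\beta,\tag{13}$$

where $\alpha,\beta$ are polynomials in the fluxes with $\partial\alpha=\partial\beta=0$. Moreover $\Pi=-(\xi^3+\alpha\xi+\beta)$. For $m=1,2,3$, define $F_m=\partial(\xi^{m-1}\Pi)$ and $v_m=\partial F_m$. Then

$$v_1=-6\xi,\qquad v_2=-12\xi^2-2\alpha,\qquad v_3=-20\xi^3-6\alpha\xi-2\beta.\tag{14}$$

Equation (12) with $f=h=1$ produces $F_1$ from $X[1]$ and $X[i]$. Equation (11) then produces $X[\xi]$ and $X[i\xi]$. Equation (12) with $(f,h)=(\xi,1)$ and $(\xi,\xi)$ produces $F_2$ and $F_3$. Hence $F_m$ is a homogeneous Lie polynomial of degree $2m\le6$ in $X[1]$ and $X[i]$.

**Step 2: the target as a Fourier series.** Let $H_*=X[rN_p^{-1/2}]=ir(e^{i\varphi}a_s^*a_i^*-\text{c.c.})$. This does not depend on $N_p$, so $\varphi$ is constant and $\Phi^1_{H_*}=\Lambda$. For the inputs of the theorem, $N_p\ge(1-\eta)N_p(0)$ along this flow. All these trajectories therefore lie in a compact set $\mathcal K$ on which $N_p>0$.

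By (14), the coefficients of (13) are polynomials in $v=(v_1,v_2,v_3)$. On $\mathcal K$, the root $-N_p$ is negative and the other two are non-negative. It is thus the unique root of smallest real part and is simple, so it is a smooth function of $v$ near $v(\mathcal K)$.

Using a cutoff and a period $2\pi/\nu$ with $\nu\le1$ small enough, one obtains a smooth periodic function

$$f(v)=\sum_{\mathbf j\in\mathbb Z^3}f_{\mathbf j}\,e^{i\nu\,\mathbf j\cdot v}$$

that equals $rN_p^{-1/2}$ near $\mathcal K$. Its coefficients decay faster than any power. With $H=X[f]$, the map $\Phi_H^1$ coincides with $\Lambda$ near every input of the theorem.

Separate the real and imaginary parts of each $f_{\mathbf j}$. By (11), $H$ becomes a sum of terms $H_l$, each a real multiple of $X[1]\circ\Theta_{\mathbf j}$ or $X[i]\circ\Theta_{\mathbf j}$, where

$$\Theta_{\mathbf j}=\Phi_{F_1}^{\nu j_1}\Phi_{F_2}^{\nu j_2}\Phi_{F_3}^{\nu j_3}.$$

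The flow of $H_l$ is therefore $\Theta_{\mathbf j}$, followed by one section, followed by $\Theta_{\mathbf j}^{-1}$.

**Step 3: accumulation of errors.** All the Hamiltonians above conserve $E=N_s+N_i+2N_p$. Norms are taken on a fixed invariant ellipsoid $E\le E_0$ containing $\mathcal K$ in its interior. Every $C^m$ norm of the $H_l$ is summable over $l$. Below, $c$ denotes absolute exponents, while the constants in $O(\cdot)$ may depend on the data of the theorem and on the integers $k,q$.

Consider $n$ diffeomorphisms $\Psi_l$ of the ellipsoid whose consecutive products, and their inverses, have $C^3$ norm at most $Q\ge1$. Replace each by a map $\tilde\Psi_l$ of the ellipsoid into itself with $C^2$ error at most $\delta$. Then every partial product changes in $C^2$ by

$$O(nQ^c\delta),\tag{15}$$

provided this quantity is small. To see this, put $P_l=\Psi_l\cdots\Psi_1$. By the chain rule, $P_l^{-1}\tilde\Psi_lP_{l-1}=\mathrm{id}+O(Q^c\delta)$ in $C^2$. The deviations of such near-identity maps add under composition, and their product is $P_l^{-1}\tilde\Psi_l\cdots\tilde\Psi_1$. Composing with $P_l$ gives (15).

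**Step 4: words for the flows of $F_m$.** Let $F=\pm F_m$ and $d=2m$. For each $q>d$ there is a word $P(h)$, whose section lengths are fixed multiples of $h$, such that

$$P(h)=\Phi_F^{h^d}+O(h^q)\quad\text{in }C^2 .$$

Indeed, in the free nilpotent Lie group of step $q-1$ on two generators, $\exp F$ is a finite product of exponentials of multiples of the generators, by Chow's theorem. Scaling the generators by $h$ gives an identity of power series modulo $h^q$. Taylor's theorem transfers it to the flows. Explicit formulas of this kind are given in [15].

Let $J$ be a large integer and $0<\tau\le J$. Take $n=\lceil\tau J^d\rceil$ and $h=(\tau/n)^{1/d}\le1/J$. The flow of $F$ only multiplies each $a_j$ by $\exp(-it\,\partial F/\partial N_j)$, so its $C^3$ norm is $O(J^3)$ for $|t|\le J$. By (15), the word $P(h)^n$ approximates $\Phi_F^\tau$ with error $O(J^{c-q})$. Its length is $O(nh)=O(J^6)$. For $q$ large, all its initial portions have $C^2$ norm $O(J^c)$.

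**Step 5: assembly.** Fix an even integer $k$. Keep the $O(J^3)$ terms $H_l$ with $|\mathbf j|\le J$. By the rapid decay of $f_{\mathbf j}$ and Gronwall's inequality, this changes $\Phi_H^1$ by $O(J^{-k})$ in $C^2$.

Suzuki's formula [14] expresses the flow of a sum for time $h$, modulo $h^{k+1}$, as a product of flows of the summands. Each summand appears at most $2\cdot5^{k/2-1}$ times, for a time of modulus at most $h$. The Taylor remainder is bounded in terms of sums over $l$ of finitely many norms of $H_l$, and hence uniformly in $J$.

Apply this formula $J$ times with $h=1/J$. The result has $O(J^4)$ factors and error $O(J^{-k})$. By summability and Gronwall's inequality, all consecutive products of these factors, and their inverses, are bounded in $C^3$ uniformly in $J$.

By Step 2, each factor consists of one section of bounded length and at most six flows treated in Step 4. Replace these flows by their words. Using (15) first within each factor and then for the whole product, the additional error is $O(J^{c-q})$. Choosing $q\ge k+c$ gives a word with

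$$L=O(J^{10}),\qquad\|\text{word}-\Phi_H^1\|_{C^2}=O(J^{-k}).\tag{16}$$

Its initial portions $P_z$ have $C^2$ norm $O(J^c)$. So do their inverses, because the maps are symplectic.

**Step 6: Kerr effect, dispersion and loss.** If their coefficients are at most $\zeta$, these effects add a vector field of $C^1$ norm $O(\zeta)$, uniformly over the band. They do not increase $E$. Write the perturbed evolution as $P_z\circ Y_z$. Then $Y_z$ is driven by a field of $C^1$ norm $O(\zeta J^c)$ over a length $O(J^{10})$. By Gronwall's inequality, the total $C^1$ error is $O(J^{-k}+\zeta J^c)$, with $c$ enlarged, whenever this is small.

Choose $k>\max(10,c)/\theta$, and take $J$ to be a sufficiently large multiple of $\varepsilon^{-1/k}$, rounded up. For a suitable $C$, the length is at most $C\varepsilon^{-\theta}$, and the $C^1$ error is at most $\varepsilon$ when $\zeta\le\varepsilon^{1+\theta}/C$. This proves the statement on the Jacobian.

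Finally, both the line and $\Lambda$ give zero signal output for the input $(0,0,a_p)$. Integrating the difference of their Jacobians along the segment from this point to $(a_s,0,a_p)$ gives (10). ∎

The range of the theorem is optimal, since no lossless line can maintain its gain beyond $u=1$. A nonzero tolerance is also necessary. The output is analytic in the input amplitude, so a gain that was exactly constant on an interval would stay constant beyond $u=1$.

Compared with the phase-matched line of (2), the usable input power rises by up to 3.1 dB at a tolerance of 1 dB, and by up to 13 dB at 0.1 dB. By (3), the advantage over every uniform high-gain line grows without bound as $\varepsilon\to0$. At $\omega_s=\omega_p/2$ the power-added efficiency $\sigma_su$ approaches its limit of 50%.

The Jacobian estimate also controls the linearized noise of a lossless line. At $a_i=0$, the signal output of (9) has no first-order dependence on the pump. With a coherent pump and vacuum at the idler port, the added noise is therefore $\tfrac12(1-1/G)+O(\varepsilon)$ quanta. This is the quantum limit [17], and it holds even when the pump is almost exhausted.

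## 3 Conclusions

This paper showed that, in the three-wave model, pump depletion need not cause gain compression before the Manley–Rowe limit. One pump-phase code can provide, for example, 20 dB over 3–5 GHz, arbitrarily flat in frequency, pump power and signal level, up to any fixed fraction of that limit. The exact formula (6) shows that, without Kerr effect, a line must locally deamplify in order to compress less than a uniform one. The three-section line (8) cancels the first-order compression at a chosen frequency for any Kerr strength.

No device was built or simulated. The model contains one signal tone and omits harmonics, pump sidebands and reflections, so the ripples observed in [1] are not addressed. The constant $C$ has not been estimated, and the codes of the theorem may be far too long and finely divided to fabricate. The theorem is also not claimed to cover the Kerr strength and dispersion of existing prototypes. The design (8) is the natural candidate for an experimental test. Its 1 dB compression point and its behavior away from the design frequency remain to be determined.
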